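\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Lba}{\overline{L}}
\newcommand{\Dba}{\overline{D}}
\newcommand{\Zba}{\overline{Z}}
\newcommand{\zba}{\bar z}
\newcommand{\wba}{\bar w}
\newcommand{\ob}{\bar 1}

\begin{document}
\title{The Webster curvature of a convex hypersurface in~$\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real ellipsoids in $\CC^2$ carry contact forms of positive Webster curvature. Chanillo, Chiu and Yang asked whether every strictly convex hypersurface does, and Son gave a partial affirmative answer by means of a Gau\ss{} equation. We show that the answer is no: the quartic $|z|^2+\delta|w|^2+|w|^4=1$ has negative CR Yamabe constant for small $\delta>0$. More generally, the CR Yamabe constant tends to $-\infty$ whenever the Levi form degenerates at a point of finite type. The proof rests on a Gau\ss{} equation that holds on every strictly pseudoconvex hypersurface in $\CC^2$. We also answer a question of Barrett and Grundmeier by exhibiting strictly convex hypersurfaces without projective-umbilic points.
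\end{abstract}
\maketitle

\section{Introduction}
The CR Yamabe constant $Y(M)$ is a basic global invariant of a compact strictly pseudoconvex hypersurface $M\subset\CC^2$. It is positive exactly when $M$ admits a contact form of positive Webster curvature \cite{JL}. This positivity, together with the nonnegativity of the CR Paneitz operator, is the hypothesis of the embedding theorem of Chanillo--Chiu--Yang \cite{CCY12} and of the positive mass theorem of Cheng--Malchiodi--Yang \cite{CMY}. Takeuchi \cite{Tak} proved that the Paneitz condition always holds on embeddable manifolds. For hypersurfaces in $\CC^2$, only the sign of $Y(M)$ is therefore in question.

In Euclidean geometry, the Gau\ss{} equation shows that strict convexity implies positive scalar curvature. Chanillo--Chiu--Yang \cite{CCY13} proved that real ellipsoids in $\CC^2$ have positive Webster curvature and asked whether the same is true for the boundary of every strictly convex domain. Son \cite{SonConv} gave a partial affirmative answer, for convex hypersurfaces that are ``semi-isometrically'' immersed in the sense of \cite{SonSemi}. These include the convex pluriharmonic perturbations $|z|^2+|w|^2+2\Re f=1$ of the sphere, with $f$ holomorphic. In the other direction, Li \cite{Li} found strictly convex domains that are not super-pseudoconvex. This means that one particular contact form, the one normalized by Fefferman's equation, can fail to have positive curvature. To our knowledge, it has remained open whether some other contact form always has positive curvature.

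Our aim is to settle this question. We start from the method by which Son \cite{SonEll} determined the CR umbilical locus of an ellipsoid. On a pluriharmonic perturbation of the sphere, he writes the pseudohermitian invariants in a frame $L,N$ made from the gradient of the defining function, and the Webster curvature takes the form of a Gau\ss{} equation involving only second derivatives. On a general hypersurface the curvature involves four derivatives. We shall see that a suitable contact form removes the fourth derivatives, and that the third derivatives then enter through a single negative square.

To state this, let $\varrho$ be a defining function with $|\varrho_z|^2+|\varrho_w|^2=1$ on $M$, negative on the pseudoconvex side. Put $\theta=i\bar\partial\varrho|_M$ and $L=\varrho_w\partial_z-\varrho_z\partial_w$. The Euclidean second fundamental form $\II$ has four components $k,\alpha,\beta,\kappa$, see \eqref{e:II}. In particular, $k=\varrho_{Z\Zba}(L,\Lba)$ is the Levi curvature and $\alpha=\varrho_{ZZ}(L,L)$. We prove in Theorem~\ref{thm:gauss} that the Webster curvature $R_*$ of $\theta_*=k^{-1/4}\theta$ satisfies
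\begin{equation}\label{e:gauss}
k^{3/4}R_*=\frac12\bigl(k^2+|\alpha|^2+3k\kappa\bigr)-\frac18\,\bigl|L\log k+4\beta\bigr|^2 .
\end{equation}
Below, a compact connected hypersurface is called \emph{strictly convex} if $\II$ is positive definite, and $\nabla_H$ is the Euclidean gradient along the complex tangent lines. Hypersurfaces are smooth, and their convergence means that of suitable defining functions. Our main result is the following.

\begin{theorem}\label{thm:1}
For all sufficiently small $\delta>0$, the strictly convex hypersurface
\begin{equation}\label{e:quartic}
|z|^2+\delta|w|^2+|w|^4=1
\end{equation}
has negative CR Yamabe constant. In particular, it admits no contact form of nonnegative Webster curvature. More generally, let $M\subset\CC^2$ be a compact pseudoconvex hypersurface.
\begin{enumerate}[(i)]
\item Suppose that $M$ has a weakly pseudoconvex point of finite type. Then $Y(M_j)\to-\infty$ for every sequence of compact strictly pseudoconvex hypersurfaces $M_j$ converging to $M$ in $C^\infty$.
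\item Suppose that $M$ is strictly convex. Then there are strictly convex hypersurfaces $M_j$, converging to $M$ in $C^{2,\eta}$ for every $\eta<1$, such that $Y(M_j)\to-\infty$.
\item If $M$ is strictly convex and $|\nabla_H(1/k)|\leqslant2$, then $R_*>0$. Moreover, among compact strictly pseudoconvex hypersurfaces, the condition $Y>0$ is open in the $C^3$ topology.
\end{enumerate}
\end{theorem}

The proof is given in Section~4 and is based on Corollary~\ref{cor:test}.

By Part (ii), no pinching of the principal curvatures can repair the statement in the question. Part (iii) shows that the threshold lies exactly at three derivatives, and that a Lipschitz bound on $1/k$ does repair it. The idea behind Part (ii), a local deformation that contributes a large negative square, goes back to Aubin \cite{Aubin} in Riemannian geometry. Part (i) is of a different nature, since all derivatives stay bounded and the conclusion holds for \emph{every} approximating sequence. Compact real-analytic hypersurfaces in $\CC^2$ are of finite type \cite{DF}. Hence a real-analytic $C^\infty$-limit of strictly pseudoconvex hypersurfaces with $Y$ bounded below is again strictly pseudoconvex. We do not know whether the finite type assumption can be dropped.

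A second property of ellipsoids concerns the component $\alpha$. Its zeros are the \emph{projective-umbilic} points, where a projective image of the sphere has exceptional contact with $M$. Barrett--Grundmeier \cite{BG} proved that such points exist on the boundary of every bounded strictly pseudoconvex complete circular domain, and Son \cite{SonEll} located them on all ellipsoids. In \cite[Question~9]{BG} it is asked whether they exist on every compact strongly $\CC$-convex hypersurface, that is, whenever $|\alpha|<k$. The example without such points given in \cite[Example~10]{BG} is the three-torus of Ebenfelt--Son--Zaitsev \cite{ESZ}, which is not $\CC$-convex. Strict convexity implies $|\alpha|<k$, so the next result, proved in Section~5, answers this question in the negative as well.

\begin{theorem}\label{thm:2}
For $0<\varepsilon\leqslant1/10$, the image of the unit sphere under the map
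\begin{equation}\label{e:F}
F(z,w)=\bigl(z+(1+i)\varepsilon z^3w^2,\ w+(1-i)\varepsilon z^2w^3\bigr)
\end{equation}
is a strictly convex hypersurface on which $|\alpha|/k\geqslant\varepsilon/3$. In particular, it has no projective-umbilic points.
\end{theorem}

\section{Preliminaries}
\subsection{Pseudohermitian geometry}
We use the conventions of \cite{Web,SonEll}. Let $\hat\theta$ be a positively oriented contact form on a strictly pseudoconvex hypersurface $M\subset\CC^2$, and let $Z_1$ be a frame of $T^{1,0}M$. The admissible form $\theta^1$ dual to $Z_1$ satisfies $d\hat\theta=ih\,\theta^1\wedge\theta^{\ob}$ with $h>0$. The Tanaka--Webster connection form $\omega$ and the Webster curvature $R$ are determined by
\begin{gather}
d\theta^1=\theta^1\wedge\omega+A\,\hat\theta\wedge\theta^{\ob},\qquad \omega+\bar\omega=d\log h,\label{e:tw}\\
d\omega\equiv Rh\,\theta^1\wedge\theta^{\ob}.\label{e:curv}
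\end{gather}
Here $A$ is the torsion, and throughout the paper $\equiv$ denotes congruence modulo the contact form.

For a real function $f$ with compact support, put
\begin{equation}\label{e:EV}
E(f)=\int_M\bigl(8h^{-1}|Z_1f|^2+Rf^2\bigr)\,\hat\theta\wedge d\hat\theta,\qquad
V(f)=\int_Mf^4\,\hat\theta\wedge d\hat\theta .
\end{equation}
Both integrals are unchanged when $(\hat\theta,f)$ is replaced by $(g^2\hat\theta,f/g)$ with $g>0$, see \cite{JL}. For compact $M$, the CR Yamabe constant is
\[
Y(M)=\inf_{f\not\equiv0}E(f)/V(f)^{1/2}.
\]
It is clear from \eqref{e:EV} that $Y(M)\geqslant0$ if some contact form has $R\geqslant0$.

\subsection{The second fundamental form in a unitary frame}
Let $\varrho$, $\theta$ and $L$ be as in the introduction, write $Z=(z,w)$, and put $N=\varrho_{\zba}\partial_z+\varrho_{\wba}\partial_w$. As vectors in $\CC^2$, $L$ and $N$ are the columns of a matrix in $SU(2)$, and $N$ is the outer unit normal. Since $\partial\varrho=i\theta$ on $M$, there are complex 1-forms $\zeta,\phi$ and a real 1-form $\tau$ on $M$ such that
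\[
dZ=\zeta L+i\theta N,\qquad dN=\phi L+i\tau N,\qquad dL=-i\tau L-\bar\phi N .
\]
The induced metric is $|\zeta|^2+\theta^2$, and its volume element is $dS=\frac i2\theta\wedge\zeta\wedge\bar\zeta$. For a function $f$ we have $df\equiv(Lf)\zeta+(\Lba f)\bar\zeta$. Hence $|\nabla_Hf|=2|Lf|$ when $f$ is real.

Differentiating the formulas for $dZ$ and $dN$ gives
\begin{equation}\label{e:struct}
d\zeta=-i\zeta\wedge\tau+i\theta\wedge\phi,\qquad
d\theta=i\zeta\wedge\bar\phi+i\theta\wedge\tau,\qquad
d\tau=i\phi\wedge\bar\phi .
\end{equation}
Because $d\theta$ is real, the second equation shows that
\begin{equation}\label{e:comp}
\phi=k\zeta+\bar\alpha\bar\zeta-2i\bar\beta\theta,\qquad
\tau=i\beta\zeta-i\bar\beta\bar\zeta+\kappa\theta
\end{equation}
for real functions $k,\kappa$ and complex functions $\alpha,\beta$. It then reads
\begin{equation}\label{e:dtheta}
d\theta=ik\,\zeta\wedge\bar\zeta+\theta\wedge(\beta\zeta+\bar\beta\bar\zeta).
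\end{equation}
The second fundamental form $\II=\Re\langle dN,dZ\rangle$ is
\begin{equation}\label{e:II}
\II=k|\zeta|^2+\Re(\alpha\zeta^2)-4\Im(\beta\zeta)\,\theta+\kappa\,\theta^2 .
\end{equation}

We evaluate $\bar\phi=\varrho_w\,d\varrho_z-\varrho_z\,d\varrho_w$ on $\Lba$ and on $L$, and obtain
\begin{equation}\label{e:kalpha}
k=\frac{\varrho_{Z\Zba}(L,\Lba)}{|\partial\varrho|},\qquad
\alpha=\frac{\varrho_{ZZ}(L,L)}{|\partial\varrho|}.
\end{equation}
Here $\varrho_{Z\Zba}$ and $\varrho_{ZZ}$ are the complex and the holomorphic Hessian, and $|\partial\varrho|^2=|\varrho_z|^2+|\varrho_w|^2$. In this form, \eqref{e:kalpha} holds for an arbitrary defining function, $L$ still being the unit vector above.

Finally, put $D=L+\beta$ and $\Dba=\Lba+\bar\beta$. Since $d\zeta\equiv-\bar\beta\,\zeta\wedge\bar\zeta$, we have for any functions $a,b,e$
\begin{equation}\label{e:d}
d(a\zeta+b\bar\zeta+e\theta)\equiv\bigl(-\Dba a+Db+ike\bigr)\,\zeta\wedge\bar\zeta .
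\end{equation}

\section{The Gau\ss{} equation on an arbitrary hypersurface}
In this section $M$ is strictly pseudoconvex but need not be compact. We compute the Webster curvature of $\hat\theta=e^{\Upsilon}\theta$ in the frame $Z_1=L$ for an arbitrary real function $\Upsilon$, and then choose $\Upsilon$. We abbreviate
\[
\ell=L\log k,\qquad \gamma=L\Upsilon-\beta .
\]

\begin{lemma}[Codazzi equation]\label{lem:cod}
We have $2\Re\Dba\beta=k\kappa-k^2+|\alpha|^2$.
\end{lemma}
\begin{proof}
By \eqref{e:struct} and \eqref{e:comp},
\begin{equation}\label{e:dtau}
d\tau\equiv i(k^2-|\alpha|^2)\,\zeta\wedge\bar\zeta .
\end{equation}
On the other hand, \eqref{e:d} gives $d\tau\equiv i(k\kappa-\Dba\beta-D\bar\beta)\,\zeta\wedge\bar\zeta$.
\end{proof}

\subsection{The connection form}
By \eqref{e:dtheta},
\[
d\hat\theta=e^{\Upsilon}\bigl(ik\,\zeta\wedge\bar\zeta+(\gamma\zeta+\bar\gamma\bar\zeta)\wedge\theta\bigr).
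\]
Therefore
\[
h=e^{\Upsilon}k,\qquad\theta^1=\zeta+c\,\theta,\qquad\text{where } ikc=-\bar\gamma .
\]

\begin{lemma}\label{lem:conn}
The connection form is $\omega=-i\tau+a\zeta+b\bar\zeta+e\theta$, where
\[
a=\ell+2\gamma+\beta,\qquad b=-\bar\gamma,\qquad ike=k^2-2|\gamma|^2-D\bar\gamma .
\]
\end{lemma}
\begin{proof}
From \eqref{e:struct} we get
\[
d\theta^1+i\theta^1\wedge\tau=i\theta\wedge\phi+ic\,\theta\wedge\tau+dc\wedge\theta+c\,d\theta .
\]
By \eqref{e:tw}, the left-hand side equals
\[
(\zeta+c\theta)\wedge(a\zeta+b\bar\zeta+e\theta)+Ae^{\Upsilon}\theta\wedge\bar\zeta .
\]
Comparing the coefficients of $\zeta\wedge\bar\zeta$ gives $b=ikc=-\bar\gamma$. Comparing those of $\zeta\wedge\theta$ gives
\[
e-ca=-ik+c\beta+Lc-c\beta=Lc-ik .
\]
The second equation in \eqref{e:tw}, evaluated on $L$, gives $a+\bar b=L\log h=\ell+\gamma+\beta$. This is the formula for $a$. Since $ik\,Lc=-L\bar\gamma+\bar\gamma\ell$, we conclude that
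\[
ike=k^2-L\bar\gamma+\bar\gamma\ell-\bar\gamma(\ell+2\gamma+\beta)=k^2-2|\gamma|^2-D\bar\gamma .\qedhere
\]
\end{proof}

\subsection{The Webster curvature}
\begin{proposition}\label{prop:R}
The Webster curvature $R$ of $e^{\Upsilon}\theta$ is given by
\begin{equation}\label{e:R}
e^{\Upsilon}kR=2k^2-|\alpha|^2-2|\gamma|^2-\Re\Dba\bigl(L(\log k+4\Upsilon)-3\beta\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Combining \eqref{e:curv}, \eqref{e:d}, \eqref{e:dtau} and Lemma~\ref{lem:conn}, we find
\begin{align*}
Rh&=k^2-|\alpha|^2-\Dba a+Db+ike\\
&=2k^2-|\alpha|^2-2|\gamma|^2-\Dba(\ell+2\gamma+\beta)-2D\bar\gamma .
\end{align*}
Now take real parts, and note that $\ell+4\gamma+\beta=L(\log k+4\Upsilon)-3\beta$.
\end{proof}

Let us compare this with the pluriharmonic case. If $\varrho_0=|Z|^2+2\Re f-1$, then $k=1/|\partial\varrho_0|$, and $i\bar\partial\varrho_0$ corresponds to $\Upsilon=-\log k$. Its differential is a constant multiple of the Euclidean K\"ahler form, so $\gamma=0$ and $\ell=-\beta$. The last two terms in \eqref{e:R} vanish, and we recover Son's equation $R=2k^2-|\alpha|^2$ from \cite[Lemma~3.1]{SonEll}. In general, \eqref{e:R} suggests a different choice of $\Upsilon$.

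\begin{theorem}[Gau\ss{} equation]\label{thm:gauss}
On every strictly pseudoconvex hypersurface in $\CC^2$, the Webster curvature $R_*$ of $\theta_*=k^{-1/4}\theta$ satisfies \eqref{e:gauss}.
\end{theorem}
\begin{proof}
For $\Upsilon=-\frac14\log k$ we have $\gamma=-\frac14(\ell+4\beta)$, and \eqref{e:R} becomes
\[
k^{3/4}R_*=2k^2-|\alpha|^2-\tfrac18|\ell+4\beta|^2+3\Re\Dba\beta .
\]
It remains to substitute Lemma~\ref{lem:cod}.
\end{proof}

\begin{corollary}\label{cor:test}
Let $0<\nu<1/2$. There is a constant $C$, depending only on $\nu$, with the following property. Let $M$ be compact, let $M'\subset\CC^2$ be a hypersurface CR equivalent to an open subset of $M$, and let $\psi\in C_c^\infty(M')$ be real. Then
\begin{equation}\label{e:test}
Y(M)\Bigl(2\int_{M'}k^{1-2\nu}\psi^4\,dS\Bigr)^{1/2}
\leqslant\int_{M'}k^{-\nu}\Bigl(C\bigl(|L\psi|^2+|\II|^2\psi^2\bigr)-\nu(1-2\nu)|\ell|^2\psi^2\Bigr)dS,
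\end{equation}
where $k$, $\ell$, $L$, $\II$ and $dS$ are those of $M'$.
\end{corollary}
\begin{proof}
By the invariance of \eqref{e:EV}, we have $Y(M)V(f)^{1/2}\leqslant E(f)$ for all $f\in C_c^\infty(M')$, where $E$ and $V$ may be computed with the form $\theta_*$ of $M'$. For this form, $h=k^{3/4}$ and $\theta_*\wedge d\theta_*=2k^{1/2}dS$.

Take $f=k^{\sigma}\psi$ with $\sigma=\frac18-\frac\nu2$. Then $V(f)=2\int k^{1-2\nu}\psi^4\,dS$, and Theorem~\ref{thm:gauss} gives
\[
E(f)=2\int_{M'}k^{-\nu}\Bigl(8|L\psi+\sigma\psi\ell|^2-\tfrac18|\ell+4\beta|^2\psi^2+\tfrac12(k^2+|\alpha|^2+3k\kappa)\psi^2\Bigr)dS .
\]
The coefficient of $|\ell|^2\psi^2$ in the bracket is $8\sigma^2-\frac18=-\nu(1-2\nu)<0$. The terms linear in $\ell$ are
\[
16\sigma\psi\Re(\bar\ell\,L\psi)-\psi^2\Re(\bar\ell\beta).
\]
They are bounded by $\frac12\nu(1-2\nu)|\ell|^2\psi^2$ plus a constant multiple of $|L\psi|^2+|\beta|^2\psi^2$. This proves \eqref{e:test}.
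\end{proof}

\section{The CR Yamabe constant of a convex hypersurface}
We now prove Theorem~\ref{thm:1}. For Parts (i) and (ii), it suffices to make the right-hand side of \eqref{e:test} tend to $-\infty$ while the integral on the left stays bounded. In local coordinates we write $z=x+iy$ and $w=u+iv$.

\subsection{Degeneration of the Levi form}
Let $p\in M$ be a weakly pseudoconvex point of finite type $m>2$. Choose local holomorphic coordinates at $p$ in which $\{w=0\}$ is a complex curve with maximal order of contact. Then $M$ is a graph $v=G(z,u)$, with pseudoconvex side $v>G$, and
\[
G(z,u)=P(z)+O\bigl(|z|^{m+1}+|uz|+u^2\bigr).
\]
Here $P$ is a real homogeneous polynomial of degree $m$ that is not harmonic. By Taylor's formula,
\[
t^{-m}G(tz,t^mu)\longrightarrow P(z)\qquad(t\to0)
\]
in $C^m$ on bounded sets. In particular $P_{z\zba}\geqslant0$, so $m$ is even and $m\geqslant4$. After a rotation of $z$, we may assume that $P_{z\zba}(1)>0$.

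Near $p$, the hypersurfaces $M_j$ are graphs $v=G_j(z,u)$ with $G_j\to G$ in $C^m$. Choose $t_j\to0$ so slowly that $t_j^{-m}\|G_j-G\|_{C^m}\to0$. Then the graphs
\[
M_j':\quad v=t_j^{-m}G_j(t_jz,t_j^mu),\qquad |z|<1,\ |u|<1,
\]
are CR equivalent to open subsets of $M_j$, and they converge in $C^m$ to the graph $M'_\infty$ of $P$. We regard all quantities on these graphs as functions of $(z,u)$. The second fundamental forms, the coefficients of $L$ and the densities of $dS$ converge uniformly. The Levi curvatures $k_j$ converge in $C^{m-2}$ to that of $M'_\infty$, which by \eqref{e:kalpha} is
\[
k_\infty=\tfrac14\bigl(|P_z|^2+\tfrac14\bigr)^{-3/2}P_{z\zba}.
\]

Since $P_{z\zba}$ is homogeneous of degree $m-2$ and positive at $1$, we have $\partial_x^{m-2}k_\infty(0)>0$. Hence there are a coordinate box $B$ about the origin and a constant $c_0>0$ such that
\[
\partial_x^{m-2}k_j\geqslant c_0\quad\text{on } B\text{ for all large } j.
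\]
We apply Corollary~\ref{cor:test} to $M_j'$, with $\nu=1/m$ and with a fixed $\psi\in C_c^\infty(B)$ that equals $1$ near the origin. The integral on the left of \eqref{e:test} is bounded, because $1-2\nu>0$.

\emph{The positive terms are bounded.} We use van der Corput's sublevel set estimate, see \cite{CCW}: if a real function $g$ on an interval satisfies $|g^{(d)}|\geqslant c_0$, then the set $\{|g|\leqslant s\}$ has measure at most $C_d(s/c_0)^{1/d}$. Applying it on the lines parallel to the $x$-axis, we see that $\{k_j\leqslant s\}\cap B$ has measure at most $C's^{1/(m-2)}$, with $C'$ independent of $j$. As $\nu<1/(m-2)$, the integrals $\int_Bk_j^{-\nu}\,dS$ are bounded. So are the integrals of $k_j^{-\nu}(|L\psi|^2+|\II|^2\psi^2)$.

\emph{The negative term diverges.} Let $\Sigma$ be an open sector in the $z$-plane on which $P_{z\zba}>0$. Euler's identity gives
\[
2\Re\bigl(z\,\partial_z\log P_{z\zba}\bigr)=m-2\quad\text{on }\Sigma .
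\]
On $M'_\infty$, the vector field $L$ acts on functions of $z$ as a nowhere vanishing smooth multiple of $\partial_z$. It follows that $|L\log k_\infty|\geqslant c_1/|z|$ for small $z\in\Sigma$, with $c_1>0$.

Where $k_\infty>0$, the functions $k_j^{-\nu}|\ell_j|^2$ converge pointwise to $k_\infty^{-\nu}|L\log k_\infty|^2$. Moreover, $k_\infty^{-\nu}$ is bounded below by a positive constant. By Fatou's lemma, for some $r,c_2>0$,
\[
\liminf_{j\to\infty}\int k_j^{-\nu}|\ell_j|^2\psi^2\,dS\geqslant c_2\int_{|u|<r}\int_{\Sigma\cap\{|z|<r\}}\frac{dx\,dy}{|z|^2}\,du=\infty .
\]

Thus $Y(M_j)\to-\infty$, which proves Part (i).

The defining function in \eqref{e:quartic} has positive definite real Hessian for every $\delta>0$. As $\delta\to0$, the hypersurfaces converge in $C^\infty$ to $|z|^2+|w|^4=1$, which has type $4$ along $w=0$. The first assertion of Theorem~\ref{thm:1} therefore follows from Part (i).

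\subsection{Oscillation of the Levi form}
Let $M$ be strictly convex. After a translation and a unitary transformation, a piece of $M$ is a graph $v=G(z,u)$ with $G(0)=0$ and $dG(0)=0$. Fix a cut-off function $\chi\geqslant0$, not identically zero and supported in a small neighborhood of the origin. Let $M_j$ be obtained from $M$ by replacing $G$ with
\[
G_j=G+\chi\,\frac{\log j}{j^3}\,\cos(jx).
\]
Then $M_j\to M$ in $C^{2,\eta}$ for every $\eta<1$. For large $j$, the hypersurfaces $M_j$ are thus strictly convex, and $k_j$, $1/k_j$ and $\II_j$ are uniformly bounded.

By \eqref{e:kalpha}, the Levi curvature of a graph is linear in the second derivatives of the graphing function, with coefficients depending smoothly on its gradient. The coefficient of $G_{xx}$ is $|Lz|^2/(4|\partial\varrho|)$, where $\varrho=G-v$. Both this coefficient and $Lx=\frac12Lz$ are bounded away from zero near the origin. Furthermore,
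\[
\partial_x^3G_j=\chi\log j\,\sin(jx)+O(1),
\]
and all other derivatives of $G_j$ of order at most three are bounded. Consequently,
\[
|\ell_j|\geqslant c_3\,\chi\log j\,|\sin(jx)|-C''
\]
with positive constants independent of $j$, and $\int_{M_j}|\ell_j|^2\,dS\to\infty$. Corollary~\ref{cor:test}, with $M'=M_j$, $\psi=1$ and $\nu=1/4$, gives $Y(M_j)\to-\infty$. This proves Part (ii).

\subsection{The positive case}
Suppose that the form \eqref{e:II} is positive definite. Taking $\theta=0$ shows that $|\alpha|<k$. Choosing $|\zeta|=1$ with $\Im(\beta\zeta)=|\beta|$, and taking the discriminant with respect to $\theta$, we obtain
\[
4|\beta|^2<(k+|\alpha|)\kappa<2k\kappa .
\]
The hypothesis $|\nabla_H(1/k)|\leqslant2$ means that $|\ell|\leqslant k$. Hence
\[
|\ell+4\beta|^2\leqslant3|\ell|^2+24|\beta|^2<3k^2+12k\kappa,
\]
and \eqref{e:gauss} gives $8k^{3/4}R_*>k^2+4|\alpha|^2>0$.

Now let $M$ be any compact strictly pseudoconvex hypersurface with $Y(M)>0$. Choose $f>0$ so that $f^2\theta_*$ has positive Webster curvature, and extend $f$ smoothly to a neighborhood of $M$. On a nearby hypersurface, apply \eqref{e:R} with $\Upsilon=2\log f-\frac14\log k$. Since $\log k+4\Upsilon=8\log f$, the right-hand side depends continuously on the $3$-jet of the defining function and the $2$-jet of $f$. It therefore remains positive under $C^3$-small perturbations of $M$. This completes the proof of Theorem~\ref{thm:1}. \hfill\qedsymbol

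\section{A convex hypersurface without projective-umbilic points}
We turn to Theorem~\ref{thm:2}. In this section $\varrho=|Z|^2-1$, so that $L=(\wba,-\zba)$. We denote the complex derivatives of the map \eqref{e:F} by $F'$ and $F''$.

\subsection{Convexity}
Write $F(Z)=Z+\varepsilon X(Z)$. The map $X$ is a homogeneous polynomial of degree five, and on the closed unit ball $|X|=\sqrt2\,|zw|^2|Z|\leqslant\sqrt2/4$. By Banach's theorem \cite{Ban}, a symmetric multilinear map on a Hilbert space has the same norm as its restriction to the diagonal. Hence $\|X'\|\leqslant5\sqrt2/4$ and $\|X''\|\leqslant5\sqrt2$ on the closed ball. For $\varepsilon\leqslant1/10$, this gives
\[
\|F'-I\|<0.18,\qquad \bigl|(F')^{-1}F''(U,U)\bigr|\leqslant0.9\,|U|^2\quad(U\in\CC^2).
\]
So $F$ embeds a neighborhood of the closed ball, and $\tilde\varrho=\varrho\circ F^{-1}$ defines $F(S^3)$. By the chain rule, at $F(Z)$ with $|Z|=1$, the real Hessian of $\tilde\varrho$ in the direction $F'U$ equals
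\[
2|U|^2-2\Re\bigl\langle(F')^{-1}F''(U,U),Z\bigr\rangle .
\]
This is positive for $U\ne0$. Thus $F(S^3)$ is strictly convex.

\subsection{The holomorphic Hessian}
The vector $F'L$ spans the complex tangent line of $F(S^3)$. Since $\varrho_{ZZ}=0$ and $\partial\varrho(U)=\det(L,U)$, the chain rule gives
\[
\tilde\varrho_{Z\Zba}(F'L,\overline{F'L})=1,\qquad
\tilde\varrho_{ZZ}(F'L,F'L)=-\frac{W}{\det F'},
\]
where $W=\det\bigl(F'L,F''(L,L)\bigr)$. By \eqref{e:kalpha}, the hypersurface $F(S^3)$ therefore has
\begin{equation}\label{e:ratio}
|\alpha|/k=|W|/|\det F'| .
\end{equation}

\begin{lemma}\label{lem:W}
Let $F=(z+az^3w^2,\,w+bz^2w^3)$ and $\xi=|z|^2-|w|^2$. On the unit sphere,
\[
W=(a+b)P_2(\xi)+(a-b)P_3(\xi)-ab\,z^2w^2(1+5\xi^2),
\]
where $P_2=\frac12(3\xi^2-1)$ and $P_3=\frac12(5\xi^3-3\xi)$ are Legendre polynomials.
\end{lemma}
\begin{proof}
Put $s=zw$, $p=|z|^2$ and $q=|w|^2$. By continuity, we may assume that $s\ne0$. Since $sL=(qz,-pw)$, we have
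\begin{align*}
F'(sL)&=\bigl(z[q+as^2(3q-2p)],\ -w[p+bs^2(3p-2q)]\bigr),\\
F''(sL,sL)&=2s^2\bigl(az[p^2-6pq+3q^2],\ bw[q^2-6pq+3p^2]\bigr).
\end{align*}
The determinant of these two vectors is $s^3W$. Using $p+q=1$, we find
\[
W=2ap(p^2-6pq+3q^2)+2bq(q^2-6pq+3p^2)-2abs^2(3-10pq).
\]
Substituting $p=(1+\xi)/2$ and $q=(1-\xi)/2$ gives the stated formula.
\end{proof}

For the map \eqref{e:F}, Lemma~\ref{lem:W} yields
\[
W=2\varepsilon\bigl(P_2(\xi)+iP_3(\xi)-\varepsilon z^2w^2(1+5\xi^2)\bigr).
\]
The leading term never vanishes, because $P_2$ and $P_3$ have no common zero. To quantify this, put $\lambda=\xi^2\in[0,1]$. Then
\[
4|P_2+iP_3|^2=(2\lambda-1)^2\bigl(1+\tfrac{25}4\lambda\bigr)+\tfrac34\lambda
\geqslant(2\lambda-1)^2+\tfrac34\lambda>\tfrac14,
\]
while
\[
|zw|^2(1+5\xi^2)=\tfrac14(1-\lambda)(1+5\lambda)\leqslant\tfrac9{20}.
\]
Hence $|W|\geqslant2\varepsilon(0.25-0.045)=0.41\,\varepsilon$. On the other hand,
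\[
|\det F'|=|1+6\varepsilon z^2w^2+10\varepsilon^2z^4w^4|<1.16 .
\]
Now \eqref{e:ratio} gives $|\alpha|/k\geqslant\varepsilon/3$, and Theorem~\ref{thm:2} is proved. \hfill\qedsymbol

\medskip

We end with two remarks. First, the hypersurfaces in Theorem~\ref{thm:2} are invariant under $(z,w)\mapsto(e^{it}z,e^{-it}w)$, and no other diagonal circle action would do. Indeed, the rotation $(e^{imt}z,e^{int}w)$ multiplies $\alpha$ by $e^{-2i(m+n)t}$. On a simply connected invariant hypersurface, $\alpha$ must therefore vanish somewhere unless $m+n=0$. The circular case treated in \cite{BG} is $m=n=1$.

Second, the condition $\alpha\ne0$ is open in the $C^2$ topology, so we may apply Theorem~\ref{thm:1}(ii) to these examples. We obtain strictly convex hypersurfaces, arbitrarily $C^2$-close to the sphere, that have neither a projective-umbilic point nor a contact form of nonnegative Webster curvature.

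\begin{thebibliography}{99}
\bibitem{Aubin} T.~Aubin, \emph{M\'etriques riemanniennes et courbure}, J. Differential Geom. \textbf{4} (1970), 383--424.

\bibitem{Ban} S.~Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math. \textbf{7} (1938), 36--44.

\bibitem{BG} D.~E. Barrett and D.~E. Grundmeier, \emph{Projective-umbilic points of circular real hypersurfaces in $\CC^2$}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1909.09542.

\bibitem{CCW} A.~Carbery, M.~Christ, and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{CCY12} S.~Chanillo, H.-L. Chiu, and P.~Yang, \emph{Embeddability for 3-dimensional Cauchy--Riemann manifolds and CR Yamabe invariants}, Duke Math. J. \textbf{161} (2012), 2909--2921.

\bibitem{CCY13} S.~Chanillo, H.-L. Chiu, and P.~Yang, \emph{Embedded three-dimensional CR manifolds and the non-negativity of Paneitz operators}, Contemp. Math. \textbf{599} (2013), 65--82.

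\bibitem{CMY} J.-H. Cheng, A.~Malchiodi, and P.~Yang, \emph{A positive mass theorem in three dimensional Cauchy--Riemann geometry}, Adv. Math. \textbf{308} (2017), 276--347.

\bibitem{DF} K.~Diederich and J.~E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. \textbf{107} (1978), 371--384.

\bibitem{ESZ} P.~Ebenfelt, D.~N. Son, and D.~Zaitsev, \emph{A family of compact strictly pseudoconvex hypersurfaces in $\CC^2$ without umbilical points}, Math. Res. Lett. \textbf{25} (2018), 75--84.

\bibitem{JL} D.~Jerison and J.~M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. \textbf{25} (1987), 167--197.

\bibitem{Li} S.-Y. Li, \emph{On plurisubharmonicity of the solution of the Fefferman equation and its applications to estimate the bottom of the spectrum of Laplace--Beltrami operators}, Bull. Math. Sci. \textbf{6} (2016).

\bibitem{SonSemi} D.~N. Son, \emph{Semi-isometric CR immersions of CR manifolds into K\"ahler manifolds and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2021).

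\bibitem{SonConv} D.~N. Son, \emph{The holomorphic sectional curvature and ``convex'' real hypersurfaces in K\"ahler manifolds}, Colloq. Math. (2022).

\bibitem{SonEll} D.~N. Son, \emph{The CR umbilical locus of a real ellipsoid in $\CC^2$}, arXiv:2205.03342.

\bibitem{Tak} Y.~Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020), 3417--3438.

\bibitem{Web} S.~M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Differential Geom. \textbf{13} (1978), 25--41.
\end{thebibliography}
\end{document}
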